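\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{On the Uniqueness of Rational Balls Bounded by Lens Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Williams proved that Yamada's rational balls $A_{m,n}$ are diffeomorphic to the standard balls $B_{p,q}$ bounded by $L(p^2,pq-1)$. We extend this uniqueness to all lens spaces. A rational ball built from $S^1\times B^3$ and one 2-handle attached along a doubly primitive knot, with the surface framing, is determined up to diffeomorphism by its boundary, and every diffeomorphism of the boundary extends. In the topological category no assumption on handles is needed: a rational ball with lens space boundary, whose fundamental group is carried by the boundary, is determined up to homeomorphism by that boundary and the Kirby--Siebenmann invariant.
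\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Say that a 4-manifold is of \emph{Mazur type} if it is built by attaching one 2-handle to $S^1\times B^3$. When its boundary is a lens space, such a manifold is a rational homology ball, and the lens space has order $p^2$, where $p$ is the winding number of the attaching circle. The standard examples are the balls $B_{p,q}$ bounded by $L(p^2,pq-1)$, for $p$ and $q$ coprime, whose attaching circles are torus knots. Yamada \cite{Yam} found a second family, $A_{m,n}$, with the same boundaries. Kadokami and Yamada \cite{KY} asked whether the two families agree up to diffeomorphism, homeomorphism or homotopy equivalence, and Williams \cite{Wil} proved that they agree up to diffeomorphism. He gave two arguments. One puts a Stein structure on $A_{m,n}$ and applies Lisca's classification of symplectic fillings \cite{Lis08}. The other extends an explicit boundary diffeomorphism by carving.

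The spaces $L(p^2,pq-1)$ form only one of the families of lens spaces that bound smooth rational balls \cite{Lis07}. Rasmussen observed that the members of all the families bound balls of Mazur type, and Baker, Buck and Lecuona \cite{BBL} showed that they often do so in several ways. In each of their examples the attaching circle is \emph{doubly primitive}: it lies on a genus two Heegaard surface of $S^1\times S^2$ and meets some meridian disk of each handlebody once. The framing is that of the surface. We call a ball of Mazur type arising in this way, with lens space boundary, a \emph{doubly primitive ball}. Greene, Liang and Luecke \cite{GLL} recently proved that the list of attaching circles in \cite{BBL} contains all the doubly primitive ones. This leaves the question of Kadokami and Yamada for the other families, where the standard contact structure has no rational ball filling. Our first theorem answers it for all doubly primitive balls.

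\begin{thm}\label{thm:smooth}
Let $W$ and $W'$ be doubly primitive balls. Then every diffeomorphism $\partial W\to\partial W'$ extends to a diffeomorphism $W\to W'$.
\end{thm}

\noindent Both $B_{p,q}$ and $A_{m,n}$ are doubly primitive, so this contains Williams' identification, and with it the fact that $A_{m,n}$ is Stein. Greene \cite[Conjecture 1.9]{Gre} and Baker, Buck and Lecuona \cite[Conjecture 1.1]{BBL} conjecture that every longitudinal lens space surgery on a knot in $S^1\times S^2$ comes from the doubly primitive construction. For progress on this, see \cite{LMP} for tunnel number one and \cite{BS} for $p\leq5$.

To prove Theorem \ref{thm:smooth} we turn the handle decompositions upside down, so that each ball is described by a knot in the lens space. Two such knots describe the same ball if one bounds a disk after surgery on the other, and we find enough of these disks to connect all the knots on the list.

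Up to homeomorphism we can dispense with the conjecture, and indeed with handles. Call a compact topological 4-manifold $W$ a \emph{homotopy ribbon rational ball} if it is orientable, has the rational homology of a point, and $\pi_1(\partial W)\to\pi_1(W)$ is onto. Write $\ks(W)\in\Z/2$ for its Kirby--Siebenmann invariant.

\begin{thm}\label{thm:top}
Let $W$ and $W'$ be homotopy ribbon rational balls bounded by lens spaces. Every homeomorphism $\partial W\to\partial W'$ extends to a simple homotopy equivalence $W\to W'$, and it extends to a homeomorphism if and only if $\ks(W)=\ks(W')$.

A lens space that bounds a homotopy ribbon rational ball bounds exactly one, up to homeomorphism, if its order is odd, and exactly two if its order is even.
\end{thm}

\noindent A smooth rational ball without 3-handles is homotopy ribbon and has $\ks=0$, so we obtain the following.

\begin{cor}\label{cor:mazur}
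Any two smooth rational balls without 3-handles that are bounded by the same lens space are homeomorphic relative to the boundary. In particular, this holds for any two balls of Mazur type.
\end{cor}

Some condition on $\pi_1$ is necessary, since one can take connected sums with rational homology 4-spheres. We do not prove that the last sentence of Corollary \ref{cor:mazur} holds for diffeomorphisms. By Theorem \ref{thm:smooth}, that statement would follow from the conjecture above.

The proof of Theorem \ref{thm:top} follows the strategy of Hambleton and Kreck \cite{HK} for closed manifolds. For manifolds with boundary, Conway and Kasprowski \cite{CK} reduce extension problems of this kind to finding an isometry of equivariant intersection forms that is compatible with the boundary and with a relative $k$-invariant. What we add is that, for these balls, the lens space determines the algebra: its Reidemeister torsion fixes the intersection form up to signs, and its signature defects fix the signs. The case $p=2$ is closely related to the theorem of Conway and Orson \cite{CO} on spheres in $\C P^2$ with knot group $\Z/2$, whose exteriors are homotopy ribbon rational balls.

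The rational blow-downs of Fintushel and Stern \cite{FS} and Park \cite{Par} replace a linear plumbing by $B_{p,q}$. One can similarly replace any linear plumbing whose boundary bounds a smooth rational ball. By Theorem \ref{thm:smooth}, if a doubly primitive ball is used, the resulting smooth manifold depends on neither the ball nor the gluing map. By Theorem \ref{thm:top}, every smooth homotopy ribbon rational ball gives the same homeomorphism type.

\subsection{Conventions and Assumptions}
Neither $S^3$ nor $S^1\times S^2$ is counted as a lens space. Throughout, $Y$ is a lens space with $|H_1(Y)|=p^2$ and $p\geq2$. The 4-manifolds we compare come with identifications of their boundaries with $Y$, and $W\approx W'$ means that the identity of $Y$ extends to a diffeomorphism. Using the given boundary map as the identification, and orienting the balls accordingly, reduces both theorems to the case of the identity map of $Y$.

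\subsection{Organization}
Section \ref{sec:exchange} gives the criterion for two knots to describe the same ball and recalls the list of knots. Section \ref{sec:disks} constructs the required disks and proves Theorem \ref{thm:smooth}. Section \ref{sec:top}, which is independent of those two sections, proves Theorem \ref{thm:top}. Some computations with lattices and group rings are deferred to Section \ref{sec:algebra}.

\section{Exchanging 2-Handles}\label{sec:exchange}

A knot $K\subset Y$ has exactly one slope for which surgery produces a manifold with $b_1>0$, namely the slope that is rationally null-homologous in the exterior. Let $Y_K$ be the result of that surgery.

\begin{definition}
The knot $K$ is \emph{admissible} if this slope is a longitude and $Y_K\cong S^1\times S^2$. In that case, let $W(K)$ be obtained from $Y\times[0,1]$ by attaching a 2-handle along $K$ with this framing and capping off $Y_K$ with $S^1\times B^3$.
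\end{definition}

Every diffeomorphism of $\#^kS^1\times S^2$ extends over $\natural^kS^1\times B^3$ \cite{LP}. Hence $W(K)$ depends, up to $\approx$, only on the isotopy class of $K$. Any ball of Mazur type bounded by $Y$ is $W(K)$, where $K$ is the belt sphere of its 2-handle.

The following lemma is a version of Akbulut's carving argument \cite{Akb}, which is also used in \cite{Wil}. It relies on a consequence of theorems of Gabai and Scharlemann: if surgery on a knot in $S^1\times S^2$ yields $\#^2S^1\times S^2$, then the knot bounds a disk and the slope is that of the disk. See the proof of \cite[Proposition 3.2]{GST}.

\begin{lem}\label{lem:exchange}
Let $K$ and $J$ be disjoint admissible knots in $Y$. If $J$ bounds a disk in $Y_K$, then $W(J)\approx W(K)$.
\end{lem}

\begin{proof}
Attach 2-handles to $Y\times[0,1]$ along $K$, with its admissible framing, and along $J$, with the framing of the disk. The new boundary is $\#^2S^1\times S^2$. Cap it off with $\natural^2S^1\times B^3$ to obtain a manifold $Z$, which by \cite{LP} does not depend on the gluing. We may choose the gluing so that one 3-handle cancels the 2-handle along $J$. Thus $Z\approx W(K)$.

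Surgery on both knots gives $b_1=2$, so surgery on $J$ alone gives $b_1>0$. The framing on $J$ is therefore its admissible framing. Now $K$ is a knot in $Y_J\cong S^1\times S^2$ with a surgery to $\#^2S^1\times S^2$, so it bounds a disk there that induces its framing. The first paragraph, with the roles reversed, gives $Z\approx W(J)$.
\end{proof}

Let $Y=V_\alpha\cup V_\beta$ be a genus one Heegaard splitting, with meridian disks $D_\alpha$ and $D_\beta$ whose boundaries $\alpha$ and $\beta$ meet in $p^2$ points. A knot is \emph{simple} if it is isotopic to the union of an arc in $D_\alpha$ and an arc in $D_\beta$. Each nonzero homology class contains exactly one simple knot. Let $c_\alpha,c_\beta\in H_1(Y)$ be the classes of the cores of the solid tori.

\begin{definition}
The \emph{axial} knots of $Y$ are the simple knots in the classes $\pm p\,c_\alpha$ and $\pm p\,c_\beta$.
\end{definition}

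Ignoring orientations, there are at most two axial knots. They do not depend on the splitting, since the Heegaard torus of a lens space is unique up to isotopy \cite{Bon}. We need the following known results, in which $m=\pm p$, and $\mu$ and $\mu'=q\mu$ denote the classes of the two cores of $L(m^2,q)$.

\begin{thm}[\cite{BBL}; \cite{GLL}, Theorems 1.3--1.5]\label{thm:list}
Suppose that $Y$ contains an admissible knot.
\begin{enumerate}
\item An admissible knot that is 1-bridge with respect to the Heegaard torus is simple. In particular, the belt sphere in a doubly primitive ball is simple.
\item The axial knots of $Y$ are admissible.
\item There is a knot in a Heegaard solid torus $V$ of $S^1\times S^2$ with a longitudinal surgery that turns $V$ into a solid torus and $S^1\times S^2$ into $Y$.
\item Let $J\subset Y$ be an admissible simple knot that is not axial. Then, after a diffeomorphism that may reverse orientation, $Y=L(m^2,q)$ and one of the following holds:
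\begin{enumerate}
\item $q=md+1$ with $\gcd(m,d)=1$, and $[J]=\pm dm\mu$;
\item $q=d(m-1)$ with $d$ odd and $m=1-2d$, and $[J]=\pm2m\mu$.
\end{enumerate}
\end{enumerate}
\end{thm}

Parts (1) and (2) are due to Baker, Buck and Lecuona, part (3) is Rasmussen's observation, and part (4) is the theorem of Greene, Liang and Luecke. To compare with those sources, note that the other classes on their list are $\pm m\mu$, for every lens space on it, and $\pm dm\mu$ when $q=d(m-1)$. These are exactly the axial classes, because $m\mu'=m\mu$ when $q=md+1$, and $m\mu'=-dm\mu$ when $q=d(m-1)$. The knots in (4a) are dual to Yamada's knots, and those in (4b) are dual to the sporadic knots of \cite{BBL}.

\section{Disks Bounded by Simple Knots}\label{sec:disks}

In this section $Y$ contains an admissible knot. We verify the hypothesis of Lemma \ref{lem:exchange} in three situations, beginning with the two axial knots. Here we intersect two punctured meridian disks, as in Gabai's study of surgery in solid tori \cite{Gab}.

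\begin{proposition}\label{prop:axial}
The axial knots of $Y$ can be labeled $K$ and $J$, and placed disjointly, so that $J$ bounds a disk in $Y_K$.
\end{proposition}

\begin{proof}
Write $S^1\times S^2=V_\alpha\cup V$, and let $K^*\subset V$ be as in Theorem \ref{thm:list}(3). Let $V_\beta$ be the surgered solid torus and $K\subset V_\beta$ the dual knot, so that $Y=V_\alpha\cup V_\beta$ and $Y_K=V_\alpha\cup V$. The winding number of $K^*$ is $p$. By \cite[Theorem 1.1]{Gab}, both $K^*\subset V$ and $K\subset V_\beta$ are 0- or 1-bridge braids. In particular, $K$ is simple by Theorem \ref{thm:list}(1).

Since $K^*$ is a braid, there is a fibration $\theta\colon Y_K\to\R/\Z$ by spheres that are transverse to $K^*$ and meet each of $V$ and $V_\alpha$ in a meridian disk. Let $E$ be the common exterior of $K^*$ in $V$ and of $K$ in $V_\beta$. Set
\[
S=\theta^{-1}(0),\qquad D_\alpha=S\cap V_\alpha,\qquad P=S\cap E.
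\]
Then $P$ is a disk with $p$ holes and outer boundary $\alpha$. Since $K$ is a braid, there is a meridian disk $D_\beta$ of $V_\beta$ that meets $K$ coherently, say in $w$ points. Let $Q=D_\beta\cap E$. After an isotopy, $\theta$ has no critical points on $\partial Q$, and $Q$ is transverse to $P$.

There are $p^2$ points of $\partial P\cap\partial Q$ on the outer torus of $E$, all of one sign, and $wp$ points on the inner torus, again all of one sign. The two ends of an arc of $P\cap Q$ have opposite signs. Hence every arc joins the two tori, and $w=p$. In particular, $[K]=\pm p\,c_\beta$, so $K$ is axial.

Each hole of $Q$ is joined to $\beta$ by $p$ of these arcs. Because $D_\beta$ is a disk, there is an outermost hole, whose arcs $a_0,\dots,a_{p-1}$ end at consecutive points $x_0,\dots,x_{p-1}$ of $\alpha\cap\beta$ along $\beta$. We number these in the direction of increasing $\theta$, and let $x_p$ be the next point. Let $y_i$ be the end of $a_i$ on the hole.

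The hole and its arcs cut $D_\beta$ into $p$ sectors. For $0\leq i\leq p-2$, the sector between $a_i$ and $a_{i+1}$ contains no other hole, so $\theta$ has degree zero on its boundary. Thus $\theta$ increases by $1$ along the hole from $y_i$ to $y_{i+1}$. By monotonicity, it decreases by $1$ along the remaining arc $\delta$ of the hole, traversed from $y_0$ to $y_{p-1}$. Let $\sigma$ be the arc of $\beta$ from $x_{p-1}$ to $x_p$, along which $\theta$ increases by $1$, and let $\omega$ be an arc in $D_\alpha$ from $x_p$ to $x_0$. Define
\[
J=a_0\cup\delta\cup a_{p-1}\cup\sigma\cup\omega .
\]

In $Y$, the first four pieces form an arc in $D_\beta$ from $x_0$ to $x_p$, so $J$ is simple. That arc is homotopic in $D_\beta$ to the arc of $\beta$ through $x_0,\dots,x_p$, which runs $p$ times around $V_\alpha$. Hence $J$ is the axial knot in the class $\pm p\,c_\alpha$.

Now view $J$ in $Y_K$, and cut along $S$ to obtain $S^2\times[-1,0]$. The knot becomes the union of the arc $\omega\cup a_0$ in the top sphere, the arc $a_{p-1}$ in the bottom sphere, and the two monotone arcs $\delta$ and $\sigma$. Push it slightly into the interior. A level-preserving isotopy makes $\delta$ and $\sigma$ vertical, and any two arcs in $S^2$ with the same endpoints are isotopic relative to those endpoints. So $J$ is isotopic to the boundary of a vertical rectangle.
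\end{proof}

The next case recovers the identification made in \cite{Wil}. We include a short direct proof.

\begin{proposition}\label{prop:yamada}
Let $Y=L(m^2,md+1)$ with $\gcd(m,d)=1$. Every simple knot whose class is a nonzero element of $pH_1(Y)$ can be placed in the complement of an axial knot $K$ so that it bounds a disk in $Y_K$.
\end{proposition}

\begin{proof}
Identify the Heegaard torus with $T=\R^2/\Z^2$ so that the meridians have classes $\alpha=(1,0)$ and $\beta=(md+1,m^2)=\alpha+m(d,m)$. Take $\alpha$ straight, and let $K\subset T$ be a straight curve of class $(d,m)$. It meets $\alpha$ coherently in $p$ points. We may take $\beta$ to be the image of $\alpha$ under a Dehn twist supported in a thin annulus $A$ around $K$.

Let $\nu$ be a solid torus obtained by thickening $A$. Outside $\nu$, the disks $D_\alpha$ and $D_\beta$ meet along the $p$ arcs of $\alpha\setminus A$, which occur in the same cyclic order on both boundaries. Their union there is a sphere with $p$ holes, which we call $F$. The components of $\partial F$ are coherently oriented longitudes of $K$, so $F$ caps off to a sphere in $Y_K$.

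For $0<j<p$, choose a curve $J_j\subset F$ that encloses $j$ holes and consists of one arc in each disk, with endpoints on the core $K'$ of the annulus $T\setminus A$. Spreading the Dehn twist linearly over $T\setminus K'$ straightens $\beta$ without moving these endpoints. Thus $J_j$ is simple, and its class is $\pm j[K]=\pm jp\,c_\alpha$. Since $J_1$ is isotopic to $K$, the knot $K$ is axial. Each $J_j$ lies on a sphere in $Y_K$, so it bounds a disk there.
\end{proof}

Finally, we show that a knot from the sporadic family bounds a punctured Klein bottle that compresses after surgery on an axial knot.

\begin{proposition}\label{prop:sporadic}
Let $J$ be as in Theorem \ref{thm:list}(4b). Then $J$ can be placed in the complement of an axial knot $K$ so that it bounds a disk in $Y_K$.
\end{proposition}

\begin{proof}
Here $m\equiv-1\pmod 4$. If $m=3$, then $2m\mu=-m\mu$ is an axial class, so we have $|m|\geq5$. Also,
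\[
q(4m+2)=-(m-1)^2(2m+1)\equiv-1\pmod{m^2},
\]
so $\mu=-(4m+2)\mu'$.

Let $T=\R^2/\Z^2$. Attach solid tori $V_\alpha$ and $V_\beta$ to the top and bottom of $T\times[-1,1]$, with meridians the primitive vectors
\[
\alpha=\Bigl(m,-\frac{m+1}4\Bigr),\qquad \beta=\Bigl(-2m,\frac{3m+1}2\Bigr).
\]
Then $\det(\alpha,\beta)=m^2$. Orient the cores so that a curve of class $z\in\Z^2$ is homologous to both $\det(\alpha,z)c_\alpha$ and $\det(z,\beta)c_\beta$. Taking $z=(4,-1)$ gives $c_\alpha=(4m+2)c_\beta$. We may therefore identify this manifold with $Y$ so that $\mu=c_\alpha$ and $\mu'=-c_\beta$.

Put $\rho=(m+1)/(2m)$, which lies strictly between $1/3$ and $2/3$, and set
\[
u=\frac{2\alpha}m=(2,-\rho),\qquad v=\frac\beta m=(-2,1+\rho),\qquad e=(1,-\rho).
\]
Let $K_0$ be the knot that runs straight from $0$ to $u$ in $T\times\{1\}$, descends vertically, runs straight from $u$ to $u+v=(0,1)$ in $T\times\{-1\}$, and ascends vertically to its starting point. It is simple of class $m\,c_\alpha$, hence axial. For $0\leq s\leq1$, let $K_s$ be its translate by $se$.

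By Lemma \ref{lem:lattice}(1), $K_s$ and $K_{s'}$ are disjoint when $0<|s-s'|<1$. Since $e\equiv u$ modulo $\Z^2$, the knot $K_1$ is the translate of $K_0$ by $u$. The vectors $2u$ and $2v$ are shorter than $\alpha$ and $\beta$ respectively, so $K_0\cap K_1$ is exactly the vertical segment over $u$, which the two knots traverse in opposite directions. Consequently
\[
\Sigma=\bigcup_{0\leq s\leq1}K_s
\]
is an embedded polyhedral surface, obtained from an annulus by gluing an arc in one boundary component to an arc in the other. It is a once-punctured Klein bottle. Its boundary consists of a straight arc with displacement $2u$ at the top, a straight arc with displacement $2v$ at the bottom, and two vertical segments. So $\partial\Sigma$ is the simple knot of class $2m\,c_\alpha$, which is $J$.

Let $K=K_{1/2}$. Cutting $\Sigma$ along $K$ gives a pair of pants. If the framing that $\Sigma$ induces on $K$ is the admissible one, then two meridian disks of the surgery torus cap off this pair of pants to a disk in $Y_K$ bounded by $J$. It thus remains to show that $\lk(K_0,K_s)=0$ for small $s>0$.

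Let $L$ and $L'$ be disjoint oriented links in $T\times[-1,1]$, and write $[L]=a\alpha+b\beta$ in $H_1(T;\Q)$. Let $c(L,L')$ count the crossings of $L$ over $L'$ in the projection to $T$, each with the sign of the determinant of the two tangent vectors. For one of the two orientations of $Y$,
\[
\lk(L,L')=c(L,L')-\det(a\alpha,[L']).
\]
Indeed, both sides change equally under a crossing change, so for fixed $L'$ their difference is a linear function of $[L]$. Both sides vanish when $L$ is a meridian of $V_\alpha$ lying above $L'$, and when $L$ is a meridian of $V_\beta$ lying below $L'$.

For $L=K_0$ and $L'=K_s$, the determinant is $\det(u,u+v)=2$. The crossings are those of the top arc of $K_0$ with the bottom arc of $K_s$. Each is positive, since $\det(u,v)=2$, and there are two of them by Lemma \ref{lem:lattice}(2). Hence the linking number is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
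By Theorem \ref{thm:list}(1), each doubly primitive ball bounded by $Y$ has the form $W(J)$ for an admissible simple knot $J$. The axial knots are admissible by Theorem \ref{thm:list}(2). If $J$ is not axial, then Theorem \ref{thm:list}(4), Propositions \ref{prop:yamada} and \ref{prop:sporadic}, and Lemma \ref{lem:exchange} give $W(J)\approx W(K)$ for some axial knot $K$. By Proposition \ref{prop:axial} and Lemma \ref{lem:exchange}, the two axial knots give the same ball relative to $Y$.
\end{proof}

\section{Homotopy Invariants of the Rational Balls}\label{sec:top}

In this section manifolds are topological, and $W$ is a homotopy ribbon rational ball with oriented boundary $Y$. A compact topological manifold has a preferred simple homotopy type, compatible with that of its boundary, for which Poincar\'e duality is a simple equivalence \cite[Essay III]{KS}. Chain complexes and obstruction theory are taken in finite CW models of this type.

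Since $H_1(W,Y)=0$, we have $H^3(W)=0$. Thus $H_2(W)$ is torsion free, and so it vanishes. The exact sequence
\[
0\to H_2(W,Y)\to H_1(Y)\to H_1(W)\to0
\]
has outer terms of equal order, by duality. This justifies writing the order of $Y$ as $p^2$, and identifies $\pi_1(W)$ with the quotient $\pi$ of $\pi_1(Y)$ of order $p$. Let $t\in\pi$ be the class of a core of $Y$, and put
\[
R=\Z[\pi],\qquad N=1+t+\dots+t^{p-1},\qquad \Lambda=R/(N),\qquad I=(t-1)R .
\]
Multiplication by $t-1$ gives $\Lambda\cong I$. Since $\pi$ is cyclic, $SK_1(R)=0$ \cite{Oli}, so the determinant identifies the Whitehead group of $\pi$ with $R^\times/\pm\pi$.

Let $\wt W$ be the universal cover, and let $\wt Y$ be its boundary, which is connected. The usual cell structure on $Y$ gives
\begin{equation}\label{eq:lens}
C_*(\wt Y)=\bigl(R\xrightarrow{\,t^r-1\,}R\xrightarrow{\,pN\,}R\xrightarrow{\,t-1\,}R\bigr),
\end{equation}
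where $r>0$ is prime to $p$. The element $N$ represents $[\wt Y]$ in degree $3$, and a generator $\gamma$ of $H_1(\wt Y)\cong\Z/p$ in degree $1$. These data do not depend on $W$.

Set $M=H_2(\wt W)=\pi_2(W)$ and $M^\#=H_2(\wt W,\wt Y)$. By duality, $M$ is the only nonzero reduced homology group of $\wt W$ and is free abelian, and $H_*(\wt W,\wt Y)$ consists of $M^\#$ in degree $2$ and $\Z$ in degree $4$. There is an exact sequence
\begin{equation}\label{eq:pair}
0\to M\to M^\#\xrightarrow{\ \partial\ }H_1(\wt Y)\to0 .
\end{equation}

\begin{lem}\label{lem:module}
There are $R$-module isomorphisms $M\cong I$ and $M^\#\cong\Lambda$.
\end{lem}

\begin{proof}
Since $\pi_1(Y)\to\pi$ is onto, duality shows that $H^k(W;B)=0$ for all $k\geq3$ and all $R$-modules $B$. Hence $C_*(\wt W)$ is chain equivalent to a complex $P_2\to P_1\to P_0$ of finitely generated stably free modules, which we may stabilize to be free. Its Euler characteristic is $1$. Schanuel's lemma, applied to this complex and to $R\xrightarrow{N}R\xrightarrow{t-1}R$, gives $M\oplus R^a\cong I\oplus R^a$ for some $a$. By Lemma \ref{lem:ring}(1), $M\cong I$. By duality, $M^\#\cong\Hom_\Z(I,\Z)\cong\Lambda$.
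\end{proof}

We next single out generators of $M^\#$ that can be compared for different balls. Let $D$ be the based complex
\[
D=\bigl(R\xrightarrow{\,t-1\,}R\xrightarrow{\,N\,}R\bigr)
\]
in degrees $4$, $3$ and $2$. Its homology is $\Lambda$ in degree $2$, generated by $[1]$, and $\Z$ in degree $4$, generated by $[N]$.

\begin{proposition}\label{prop:normalize}
There is a simple chain equivalence $\varphi\colon D\to C_*(\wt W,\wt Y)$ such that $\varphi_*[N]=[\wt W]$ and the generator $\kappa=\varphi_*[1]$ of $M^\#$ satisfies $\partial\kappa=r\gamma$.
\end{proposition}

\begin{proof}
Any generator of $M^\#$ maps to a generator of $H_1(\wt Y)$, on which $\pi$ acts trivially. For $n>0$ prime to $p$, the element $1+t+\dots+t^{n-1}$ is a unit of $\Lambda$. Multiplying by such a unit, we obtain a generator $\kappa$ with $\partial\kappa=r\gamma$.

Since $N\kappa=0$ and $H_3(\wt W,\wt Y)=0$, there is a chain map $\varphi\colon D\to C_*(\wt W,\wt Y)$ with $\varphi_*[1]=\kappa$. Write $\varphi_*[N]=k[\wt W]$. Compose $\varphi$ with the connecting map $C_*(\wt W,\wt Y)\to C_{*-1}(\wt Y)$. Lemma \ref{lem:congruence} then gives $r\equiv rk\pmod p$, so $k\equiv1\pmod p$. Adding a fundamental cycle to the image of the basis element of $D_4$ changes $k$ by $p$. We may therefore arrange that $k=1$, and then $\varphi$ is a chain equivalence.

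The torsion of $\varphi$ is represented by a unit of $R$, which we may take to have augmentation $1$. Because $\chi(D)=1$, multiplication on $D$ by a unit has that unit as its torsion. Multiplying $\varphi$ by a suitable unit of augmentation $1$ thus makes it simple, and changes neither $\varphi_*[N]$ nor $\partial\kappa$.
\end{proof}

By \eqref{eq:pair}, the intersection form of $\wt W$ extends to a nondegenerate $\Q$-valued form on $M^\#$. For $\zeta^p=1$, let $\C_\zeta$ denote $\C$ with $t$ acting as $\zeta$, and let $\sign_\zeta$ denote the signature with these coefficients. If $X$ is a closed oriented 4-manifold with a map to $B\pi$, then
\begin{equation}\label{eq:signature}
\sign_\zeta(X)=\sign(X),
\end{equation}
because both sides are bordism invariants and $\Omega_4^{\mathrm{TOP}}\to\Omega_4^{\mathrm{TOP}}(B\pi)$ is a rational isomorphism.

From now on, $W'$ is a second homotopy ribbon rational ball bounded by $Y$, and primes denote the corresponding objects for $W'$. Fix $\varphi,\kappa$ and $\varphi',\kappa'$ as in Proposition \ref{prop:normalize}.

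\begin{proposition}\label{prop:isometry}
The $R$-module isomorphism $G\colon M^\#\to M'^{\#}$ with $G(\kappa)=\kappa'$ preserves the intersection forms and satisfies $\partial'G=\partial$.
\end{proposition}

\begin{proof}
The last assertion holds because $\partial\kappa=r\gamma=\partial'\kappa'$. The form on $M^\#$ is determined by the real numbers
\[
\lambda_\zeta=\sum_{j=0}^{p-1}(\kappa\cdot t^j\kappa)\,\zeta^j,\qquad \zeta^p=1 ,
\]
and $\lambda_1=0$ because $N\kappa=0$. So it suffices to show that $\lambda_\zeta=\lambda'_\zeta$ for each $\zeta\neq1$.

For such $\zeta$, we have $H_*(Y;\C_\zeta)=0$. The space $H_2(W;\C_\zeta)\cong H_2(W,Y;\C_\zeta)$ is one-dimensional and spanned by $\kappa$, whose twisted self-intersection is $\lambda_\zeta\neq0$. Thus the sign of $\lambda_\zeta$ is $\sign_\zeta(W)$. Applying \eqref{eq:signature} to the rational homology sphere $W\cup_Y-W'$ shows that $\lambda_\zeta$ and $\lambda'_\zeta$ have the same sign.

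We find the absolute value from Reidemeister torsion. By Proposition \ref{prop:normalize} and duality, $C_*(\wt W)$ is simple chain equivalent to the dual complex $D^\vee$, which lies in degrees $2$, $1$ and $0$. Hence $C_*(\wt Y)$ is simple chain equivalent to the desuspended mapping cone of a chain map $D^\vee\to D$. This map can be nonzero only in degree $2$.

Tensor with $\C_\zeta$, so that $N$ becomes zero. The map in degree $2$ is then the natural map $H_2(W;\C_\zeta)\to H_2(W,Y;\C_\zeta)$, where the target has basis $\kappa$ and the source has the basis dual to $\kappa$ under the intersection pairing. It therefore has modulus $|\lambda_\zeta|^{-1}$. The desuspended cone splits into three complexes of the form $\C\to\C$. Their differentials start in degrees $3$, $2$ and $1$, and have moduli $|\zeta-1|$, $|\lambda_\zeta|^{-1}$ and $|\zeta-1|$. Comparing the modulus of the torsion with that of \eqref{eq:lens} gives
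\[
|\lambda_\zeta|\,|\zeta-1|^2=|\zeta^r-1|\,|\zeta-1| .
\]
The same equation holds for $\lambda'_\zeta$.
\end{proof}

\begin{proposition}\label{prop:homotopy}
The identity of $Y$ extends to a simple homotopy equivalence $f\colon W\to W'$.
\end{proposition}

\begin{proof}
Extend the identity of $Y$ over the relative 2-skeleton so as to induce the identity of $\pi$. The obstruction to continuing over the 3-skeleton lies in
\[
H^3(W,Y;M')\cong H_1(W;I)\cong H_1(\pi;I)\cong H_2(\pi;\Z)=0 .
\]
Let $W^\circ$ be $W$ with an open 4-ball removed. The pair $(W^\circ,Y)$ has no cohomology above degree $3$, with any coefficients, so we obtain an extension $f\colon W^\circ\to W'$.

The induced map $f_*\colon M^\#\to M'^{\#}$ satisfies $\partial'f_*=\partial$. By Proposition \ref{prop:isometry} and \eqref{eq:pair}, the difference $G-f_*$ lies in
\[
\Hom_R(M^\#,M')\cong H^2(W^\circ,Y;M').
\]
Changing $f$ on the 2-cells by a cocycle representing this class does not affect its extendability over $W^\circ$. So we may assume that $f_*=G$.

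Let $o\in\pi_3(W')$ be the restriction of $f$ to the boundary of the removed ball. Since $\wt W'$ is homotopy equivalent to a wedge of 2-spheres, the Hopf invariant identifies $\pi_3(W')$ with the module $\Gamma(M')$ of symmetric tensors in $M'\otimes_\Z M'$. We claim that $No=0$.

Form a space $Z$ by attaching 4-cells to $\wt W'$ along the $p$ translates of $o$. The lift of $f$ extends to a map $F\colon(\wt W,\wt Y)\to(Z,\wt Y)$. The class $F_*[\wt W]$ is the sum of $[\wt W']$ and the classes of the $p$ new cells; the coefficient of $[\wt W']$ is $1$ because $F$ is the identity on $\wt Y$. For $x,y\in H^2(Z,\wt Y;\Q)\cong\Hom(M',\Q)$, it follows that
\[
\langle F^*x\smile F^*y,[\wt W]\rangle=\langle x\smile y,[\wt W']\rangle+\langle x\otimes y,No\rangle .
\]
The first two terms are equal, since $F^*$ is dual to the isometry $G$. This proves the claim.

By Lemma \ref{lem:ring}(2), $o$ lies in $(t-1)\Gamma(M')$. The remaining obstruction to extending over $W$ is the image of $o$ in
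\[
H^4(W,Y;\pi_3(W'))\cong\Gamma(M')/(t-1)\Gamma(M'),
\]
so it vanishes. After a change on the 3-cells, we obtain $f\colon W\to W'$ that is the identity on $Y$ and induces $G$. It has degree one, so it induces an isomorphism on $H_*(\wt W,\wt Y)$. By the five lemma and Whitehead's theorem, it is a homotopy equivalence.

Finally, the self-equivalence $\varphi'^{-1}f_*\varphi$ of $D$ induces the identity on homology. Over each field factor of $\Q[\pi]$, the torsion of a self-equivalence is the alternating product of its determinants on homology, which here is $1$. Since $R^\times$ embeds in $\Q[\pi]^\times$, this self-equivalence is simple. As $\varphi$ and $\varphi'$ are simple, so is $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
The first assertion is Proposition \ref{prop:homotopy}. Since $\pi$ is finite, the $s$-cobordism theorem and the surgery exact sequence
\[
L_5^s(R)\to\mathcal S^s(W',Y)\to[(W',Y),G/\mathrm{TOP}]\to L_4^s(R)
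\]
are available \cite[Theorems 7.1A and 11.3A]{FQ}. The structure set consists of simple homotopy equivalences to $W'$ that are homeomorphisms on the boundary. For cyclic $\pi$, the group $L_5^s(R)$ vanishes and $L_4^s(R)$ is detected by the signatures $\sign_\zeta$; see \cite{HT}, or the summary in \cite{MW}.

A normal invariant, represented by a degree one normal map $V\to W'$, is specified by two independent coordinates: the integer $\sign(V)/8$ and a class $k\in H^2(W',Y;\Z/2)$. These satisfy
\begin{equation}\label{eq:ks}
\ks(V)-\ks(W')\equiv\frac{\sign(V)}8+\langle k^2,[W']\rangle\pmod2 ;
\end{equation}
see \cite{KT}. We have used that $\sign(W')=0$.

For the map $f$ of Proposition \ref{prop:homotopy}, the first coordinate is zero. If $p$ is odd, then $H^2(W',Y;\Z/2)\cong H_2(W';\Z/2)=0$, so the normal invariant of $f$ is trivial. If $p$ is even, this group is $\Z/2$. In that case $H_1(Y;\Z/2)\to H_1(W';\Z/2)$ is an isomorphism, so $H_2(W';\Z/2)\to H_2(W',Y;\Z/2)$ is onto. The mod $2$ intersection form is therefore nonsingular of rank one, and $k^2=0$ only if $k=0$. By \eqref{eq:ks}, the normal invariant of $f$ is trivial when $\ks(W)=\ks(W')$.

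In either case, a trivial normal invariant and $L_5^s(R)=0$ imply that $f$ is homotopic, relative to $Y$, to a homeomorphism. Conversely, $\ks$ is a homeomorphism invariant. This proves the extension statement, and shows that there is just one ball when $p$ is odd and that there are at most two when $p$ is even.

Suppose that $p$ is even, and take a normal map $V\to W'$ with $\sign(V)=0$ and $k\neq0$. The signatures of its surgery obstruction are the numbers $\sign_\zeta(V\cup_Y-W')$, which vanish by \eqref{eq:signature}. Hence we may take $V\to W'$ to be a simple homotopy equivalence. Then $V$ is a homotopy ribbon rational ball bounded by $Y$, and $\ks(V)\neq\ks(W')$ by \eqref{eq:ks}.
\end{proof}

\section{The Algebraic Details}\label{sec:algebra}

We first give the lattice computation used in Proposition \ref{prop:sporadic}.

\begin{lem}\label{lem:lattice}
Let $1/3<\rho<2/3$, and let $u=(2,-\rho)$, $v=(-2,1+\rho)$ and $e=(1,-\rho)$.
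\begin{enumerate}
\item If $0<s<1$ and $|a|\leq1$, then neither $se+au$ nor $se+av$ lies in $\Z^2$.
\item For small $s>0$, exactly two pairs $(a,b)\in[0,1]^2$ satisfy $au+bv-se\in\Z^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $se+au=(s+2a,-\rho(s+a))$ is integral. Since $-1<s+a<2$, the integer $\rho(s+a)$ is $0$ or $1$. In the first case the first coordinate is $-s$, which is not an integer. In the second case $3/2<s+a<2$, so $1/2<a\leq1$, and the first coordinate lies strictly between $2$ and $3$. Thus $se+au\notin\Z^2$.

The automorphism $(x,y)\mapsto(x,-x-y)$ of $\Z^2$ sends $e$ to $(1,-(1-\rho))$ and $-v$ to $(2,-(1-\rho))$. The claim for $v$ therefore follows from the claim for $u$, with $1-\rho$ in place of $\rho$.

(2) We have $au+bv=(2(a-b),\,b-\rho(a-b))$. For $(a,b)\in[0,1]^2$, this is integral exactly at the corners $(0,0)$ and $(1,1)$ and at the two interior points
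\[
\Bigl(\frac{1+\rho}2,\frac\rho2\Bigr),\qquad\Bigl(\frac{1-\rho}2,1-\frac\rho2\Bigr).
\]
Since $e=\frac{1-\rho}2u-\frac\rho2v$, each solution moves in the direction $(1-\rho,-\rho)$ as $s$ increases from $0$. The two corner solutions leave the square, and the two interior solutions remain.
\end{proof}

The last two lemmas use the notation of Section \ref{sec:top}. The facts in the first are standard; compare \cite{HK}.

\begin{lem}\label{lem:ring}\leavevmode
\begin{enumerate}
\item If $M$ is an $R$-module with $M\oplus R^a\cong I\oplus R^a$, then $M\cong I$.
\item If $o\in\Gamma(I)$ and $No=0$, then $o\in(t-1)\Gamma(I)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $M$ is torsion free and $M\otimes\Q\cong I\otimes\Q$, so $NM=0$. Tensoring the given isomorphism with $\Lambda$ yields $M\oplus\Lambda^a\cong\Lambda^{a+1}$. Thus $M$ is projective of rank one over the commutative ring $\Lambda$. Taking top exterior powers gives $M\cong\Lambda\cong I$.

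(2) The module $\Gamma(I)\subset R\otimes_\Z R$ consists of the symmetric integer matrices, indexed by $\pi$, whose rows sum to zero. It has a basis given by the tensors $(g-h)\otimes(g-h)$, one for each unordered pair of distinct elements $g,h\in\pi$, and $\pi$ permutes this basis. If $No=0$, the coefficients of $o$ sum to zero on each orbit, so $o\in(t-1)\Gamma(I)$.
\end{proof}

\begin{lem}\label{lem:congruence}
Suppose that a chain map $D_*\to C_{*-1}(\wt Y)$ sends $[1]\in H_2(D)$ to $j\gamma$ and $[N]\in H_4(D)$ to $k[\wt Y]$. Then $j\equiv rk\pmod p$.
\end{lem}

\begin{proof}
Let the map be multiplication by $b_i\in R$ on $D_i$, and let $\varepsilon\colon R\to\Z$ be the augmentation. Replacing $b_3$ by $-b_3$ if the map anticommutes with the differentials, we have
\[
(t-1)b_2=0,\qquad pNb_3=Nb_2,\qquad(t^r-1)b_4=(t-1)b_3 .
\]
The first equation gives $b_2=j_0N$ for an integer $j_0\equiv j\pmod p$. Since $N^2=pN$, the second gives $\varepsilon(b_3)=j_0$. The third says that $(1+t+\dots+t^{r-1})b_4-b_3$ is a multiple of $N$, so $r\varepsilon(b_4)\equiv j_0\pmod p$. Finally, $Nb_4=kN$, so $\varepsilon(b_4)=k$.
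\end{proof}

\end{document}
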